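\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\p}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\pv}{\mathrm{p.v.}}
\newcommand{\fp}{\mathrm{f.p.}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
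\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title[Instability of logarithmic spiral vortex sheets]{Linear and nonlinear instability of all self-similar logarithmic spiral vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study self-similar logarithmic spiral vortex sheets solving the 2D Euler equations, with any number $M\geq1$ of branches and no symmetry assumption. We show that each of them is linearly unstable in $L^\infty$ at all but finitely many frequencies, and we prove a conjecture of Cie\'slak, Kokocki and O\.za\'nski on Alexander spirals. We also show that each of them is nonlinearly unstable, both in a scale-invariant sense and in $L^\infty$. Arbitrarily small analytic perturbations can develop infinite curvature in arbitrarily short time.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the vortex sheet with $M\geq1$ branches whose positions and circulations are
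\begin{equation}\label{spiral}
Z_m=t^\mu\ee^{a(\theta-\theta_m)}\ee^{i\theta},\qquad \Gamma_m=g_mt^{2\mu-1}\ee^{2a(\theta-\theta_m)},\qquad \theta\in\R,\ t>0.
\end{equation}
Here $a>0$, $\mu\in\R$, $g_m\in\R\setminus\{0\}$ and $0=\theta_0<\dots<\theta_{M-1}<2\pi$. The case $M=1$ goes back to Prandtl \cite{prandtl}. The sheets with $g_m=g$ and $\theta_m=2\pi m/M$ are the \emph{Alexander spirals} \cite{alexander}. Nonsymmetric examples were studied in \cite{EG,cko1,js}.

We write $z^*$ for the complex conjugate, taken entrywise for vectors and matrices, and we set
\[
b\coloneqq\frac1a,\qquad \kappa\coloneqq1+ib,\qquad \Omega\coloneqq\frac{1-2\mu}{2a},\qquad \nu\coloneqq\frac12-i\Omega,\qquad \tau\coloneqq\ln t.
\]
If the points of the $m$-th branch are labelled by $x\in\R$, where $\Gamma_m=g_m\ee^{2x}$, then \eqref{spiral} reads
\[
Z_m(t,x)=t^{\nu^*}\ee^{\kappa x+i\theta_m}.
\]
Let $\Delta_{km}\in[0,2\pi)$ be congruent to $\theta_k-\theta_m$ modulo $2\pi$, and let
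\begin{equation}\label{def_I}
I_{mm}(w)\coloneqq\frac{\cot(\pi w/\kappa)}{i\kappa},\qquad I_{mk}(w)\coloneqq\frac{\ee^{i(\pi-\Delta_{km})w/\kappa}}{i\kappa\sin(\pi w/\kappa)}\quad(k\ne m).
\end{equation}
Cie\'slak, Kokocki and O\.za\'nski \cite[Theorem 1.3]{cko} proved that \eqref{spiral}, with its self-similar velocity field, is a weak solution of the Euler equations if and only if
\begin{equation}\label{constraint}
\sum_{k=0}^{M-1}g_kI_{mk}(2)=\nu\qquad\text{for }m=0,\dots,M-1.
\end{equation}
(Their condition is \eqref{constraint} multiplied by $-\kappa$.) From now on, a \emph{spiral} is a sheet \eqref{spiral} that satisfies \eqref{constraint}.

The Birkhoff--Rott equation \cite{birkhoff,rott}, linearized at a spiral, is
\begin{equation}\label{lin}
\p_t\zeta_m(t,x)^*=-\frac1{\pi i}\,\fp\int_\R\sum_{k=0}^{M-1}\frac{\zeta_m(t,x)-\zeta_k(t,y)}{(Z_m(t,x)-Z_k(t,y))^2}\,g_k\ee^{2y}\,\d y,
\end{equation}
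where $\fp$ is the Hadamard finite part. At infinity we use Abel summation: we insert the factor $\ee^{-\ve(y-x)}$ and let $\ve\to0^+$. This changes nothing when the improper integral converges. In \cite{cko2} the same authors introduced the bounded perturbations
\begin{equation}\label{ansatz}
\zeta_m(t,x)=\big(X_m(t)\ee^{2i\alpha x}+Y_m(t)\ee^{-2i\alpha x}\big)\frac{Z_m}{|Z_m|},\qquad \alpha>0,\ \alpha\neq\frac1{2a}.
\end{equation}
They proved that an Alexander spiral with $M\geq3$ admits such a solution of \eqref{lin} growing like a positive power of $t$, provided that
\begin{equation}\label{cond}
\im\big((c_0-c^+)(c_0-c^-)^*\big)\neq0,\qquad c_0\coloneqq-\frac{\kappa^*\nu}{\kappa},\quad c^\pm\coloneqq\frac{ig(1\pm2i\alpha)}{\kappa^2}\cot\frac{\pi(1\pm2i\alpha)}{M\kappa}.
\end{equation}
They verified \eqref{cond} for large $a$ and $\alpha$ near $1/2a$, conjectured that it holds for almost all $(a,\alpha)$, and left nonlinear instability as an open question.

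We settle both problems, and our instability results cover every spiral. Let
\[
\gamma_m\coloneqq\frac{|g_m|}{|\kappa|^2}=\frac{a^2|g_m|}{1+a^2},\qquad \gamma\coloneqq\min_m\gamma_m,\qquad \overline\gamma\coloneqq\max_m\gamma_m.
\]
Constants may depend on the spiral.

\begin{theorem}[Linear instability]\label{thm_lin}\leavevmode
\begin{enumerate}
\item[(i)] For every spiral and all but finitely many $\alpha>0$, equation \eqref{lin} has a solution of the form \eqref{ansatz} with $\|\zeta(t)\|_{L^\infty}=t^{\delta(\alpha)}$ for all $t>0$, where $\delta(\alpha)>0$. The largest such exponent satisfies $\delta(\alpha)=2\overline\gamma\alpha+O(1)$ as $\alpha\to\infty$.
\item[(ii)] For every Alexander spiral, with any $M\geq1$ and any $a>0$, condition \eqref{cond} holds for all but finitely many $\alpha>0$.
\item[(iii)] Exceptions do occur. Given $M\geq1$ and sufficiently small $a>0$, there are at least $(4\pi a)^{-1}-2$ values of $\alpha$ for which \eqref{cond} fails and every solution \eqref{ansatz} with $X_m,Y_m$ independent of $m$ is bounded in time.
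\end{enumerate}
\end{theorem}

To state the nonlinear results, we call a family of disjoint smooth curves $\widetilde Z_m(t,\Gamma)$, where $\Gamma/g_m\in(0,\infty)$, a \emph{vortex sheet solution} if there is a locally bounded weak solution $v$ of the Euler equations on $\R^2$, with vorticity $\sum_m\int\delta_{\widetilde Z_m}\d\Gamma$, such that $\p_t\widetilde Z_m$ is the mean of the two one-sided limits of $v$.

Since a spiral contains all length scales, it is natural to measure a perturbation relative to the distance from the centre. We thus write
\begin{equation}\label{rel}
\widetilde Z_m(t,x)=Z_m(t,x)\,\ee^{f_m(\tau,x)},\qquad n_m\coloneqq\im(f_m/\kappa).
\end{equation}
The function $\im(\kappa^{-1}\log z)$ is constant along every curve $r=C\ee^{a\theta}$, and along $\widetilde Z_m$ it equals $n_m$ plus a constant. Hence the oscillation of $n_m$ in $x$ measures the distance of the branch from all such curves, independently of the parametrization.

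\begin{theorem}[Nonlinear instability]\label{thm_nonlin}
For every spiral there are $\ve_0,N_0,C>0$ with the following property. Let $N\geq N_0$, and let $\varphi_m=\sum_{\xi\in N\Z}\hat\varphi_m(\xi)\ee^{i\xi x}$ be real functions with $\sum_{m,\xi}|\xi||\hat\varphi_m(\xi)|\leq\ve_0$. Then there is a vortex sheet solution \eqref{rel} on $0<t<1$, with $f$ being $2\pi/N$-periodic in $x$ and $C^1$ up to $t=1$, such that
\begin{enumerate}
\item[(i)] for $t<1$, $f$ extends holomorphically to $|\im x|<\frac\gamma4|\ln t|$, where $|f|+|\p_xf|\leq Ct^{\gamma N/4}$;
\item[(ii)] at $t=1$, each $n_m-\varphi_m$ is constant.
\end{enumerate}
\end{theorem}

In other words, every small periodic normal displacement of high frequency is attained by an exact solution which converges to the spiral as $t\to0$. Shifting the variable $\tau$ gives the following.

\begin{corollary}[Lyapunov instability and curvature blow-up]\label{cor}
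For every spiral there is $\ve_1>0$ such that the following statements hold for all $\eta>0$.
\begin{enumerate}
\item[(i)] There is a vortex sheet solution \eqref{rel} on some interval $[1,t_1)$ such that $|f(0,x)|\leq\eta$ for $|\im x|<1/\eta$, while at time $t_1$ each $n_m$ has oscillation at least $\ve_1$.
\item[(ii)] Given any $t_1>1$, there is a vortex sheet solution \eqref{rel} on $[1,t_1)$ such that $|f(0,x)|\leq\eta$ for $|\im x|<\frac\gamma4\ln t_1$, while the maximal curvature of each branch over $|x|\leq1$ tends to infinity as $t\to t_1$. At time $t_1$ the angle between each branch and the radial direction has oscillation at least $\ve_1$.
\end{enumerate}
\end{corollary}

For periodic $f\neq0$ the difference $\widetilde Z-Z$ is unbounded. Our last result gives nonlinear instability in the norm used in \cite{cko2}.

\begin{theorem}[Nonlinear instability in $L^\infty$]\label{thm_Linf}
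For every spiral there is $T_0>0$ with the following property. Given $t_1\in(1,\ee^{T_0}]$ and $\eta>0$, there is a vortex sheet solution $\widetilde Z$ on $[1,t_1]$, with real analytic branches, such that $\zeta_m(t,\Gamma)\coloneqq\widetilde Z_m(t,\Gamma)-Z_m(t,\Gamma)$ is bounded, tends to $0$ as $|\Gamma|\to\infty$ for each $t$, and satisfies
\[
\|\zeta(1)\|_{L^\infty}\leq\eta,\qquad\|\zeta(t_1)\|_{L^\infty}\geq1/\eta.
\]
\end{theorem}

For Alexander spirals with $M\geq3$, the solutions in Corollary~\ref{cor} and Theorem~\ref{thm_Linf} are $M$-fold symmetric. They solve the classical Birkhoff--Rott equation, with the sum over the branches taken inside the integral. The growth in Theorem~\ref{thm_Linf} takes place far from the centre, where the perturbation remains small relative to $|Z|$. For a general spiral, the initial datum in that theorem also has a modified circulation density near the centre. We make no claim that our perturbations have finite energy.

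We note that the polynomial growth found in \cite{cko2} is not a sign of a weakened instability. The strength of the sheet decays like $1/t$, so that $\ln t$ plays the role of time, and by Theorem~\ref{thm_lin} the exponent is proportional to the frequency, as for a flat sheet. Jeong and Said \cite{js} showed that the evolution is well-posed within the class of exact logarithmic spirals, and they raised the question of stability in the full Euler equations. Within that class, Cho \cite{cho} determined the stability of spirals with two branches, under assumptions supported by numerics, and found that some of them are stable. By Theorem~\ref{thm_nonlin}, no spiral remains stable once the branches may change shape.

Near a flat sheet, singular solutions and ill-posedness were obtained by Duchon and Robert \cite{DR}, Caflisch and Orellana \cite{CO} and Ebin \cite{ebin}. Lebeau \cite{lebeau} and Wu \cite{wu} showed that sufficiently regular sheets are locally analytic. Our proof of Theorem~\ref{thm_nonlin} adapts the Wiener algebra method of \cite{DR}. The proof of Theorem~\ref{thm_Linf} uses the Cauchy--Kowalevski theorem, first applied to vortex sheets in \cite{SSBF}. The additional difficulty for spirals is the divergence of the Biot--Savart integral. We remove it by subtracting two terms identified by Elling and Gnann \cite{EG}, but we do not require these terms to cancel.

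All three theorems rest on the meromorphic $M\times M$ matrix
\begin{equation}\label{def_D}
D(w)_{mk}\coloneqq\frac w\kappa\,g_kI_{mk}(w)+c_0\delta_{mk}.
\end{equation}
Its poles lie in $\kappa\Z$. It follows from \eqref{def_I} that, for fixed $\re w$ and some $c>0$,
\begin{equation}\label{asym}
D(w)=c_0\,\mathrm{Id}-\sgn(\im w)\frac w{\kappa^2}\diag(g_m)+O(\ee^{-c|\im w|})\qquad\text{as }|\im w|\to\infty.
\end{equation}
The next proposition extends the ODE reduction of \cite{cko2} to all spirals, without compatibility conditions.

\begin{proposition}[ODE characterization]\label{prop_ode}
Let $D_\pm\coloneqq D(1\pm2i\alpha)$. The perturbation \eqref{ansatz} solves \eqref{lin} if and only if
\begin{equation}\label{ode}
t\frac{\d}{\d t}\begin{pmatrix}X\\Y^*\end{pmatrix}=A(\alpha)\begin{pmatrix}X\\Y^*\end{pmatrix},\qquad A(\alpha)\coloneqq\begin{pmatrix}-i\Omega&-D_-^*\\-D_+&i\Omega\end{pmatrix}.
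\end{equation}
For an Alexander spiral, $D_\pm$ acts on vectors with equal entries as multiplication by $c_0-c^\pm$.
\end{proposition}

Let us deduce parts (i) and (ii) of Theorem~\ref{thm_lin}. We have $\|\zeta\|_{L^\infty}=\max_m(|X_m|+|Y_m|)$. Thus a suitably normalized eigenvector of $A(\alpha)$ with eigenvalue $\lambda$ gives a solution with $\|\zeta(t)\|_{L^\infty}=t^{\re\lambda}$, and $\delta(\alpha)$ is the largest real part of an eigenvalue. Now
\[
\tr A=0,\qquad \tr A^2=2\tr(D_+D_-^*)-2M\Omega^2.
\]
If $\delta(\alpha)\leq0$, then all eigenvalues are purely imaginary by the first identity. Hence $\tr A^2$ is real, and $\alpha$ is a zero of
\[
\Phi(\alpha)\coloneqq\im\tr(D_+D_-^*).
\]
By \eqref{asym}, up to exponentially small errors, $D_\pm$ is diagonal with entries $-g_m\kappa^{-2}(e_m\pm1)$, where $e_m\coloneqq2i\alpha-c_0\kappa^2/g_m$. Since $\im\big((e_m+1)(e_m-1)^*\big)=-2\im e_m$, we obtain
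\[
\Phi(\alpha)=-4\alpha\sum_m\gamma_m^2+O(1)\qquad\text{as }\alpha\to\infty.
\]
Moreover, $\Phi$ is the restriction to $\R$ of a meromorphic function on $\C$, because $w\mapsto D(w^*)^*$ is meromorphic. Therefore $\Phi$ has finitely many zeros in $(0,\infty)$. The same argument, applied to the scalars $c_0-c^\pm$, proves (ii). Finally, \eqref{asym} gives
\[
A(\alpha)=2\alpha\begin{pmatrix}0&J^*\\J&0\end{pmatrix}+O(1),\qquad J\coloneqq i\kappa^{-2}\diag(g_m).
\]
The displayed block matrix is Hermitian with eigenvalues $\pm\gamma_m$. Gershgorin's theorem, in its eigenbasis, gives $\delta(\alpha)=2\overline\gamma\alpha+O(1)$.

Section~\ref{sec_prelim} sets up the nonlinear equation and computes its linear part. Proposition~\ref{prop_ode} is proved in Section~\ref{sec_ode}, and Theorem~\ref{thm_lin}(iii) in Section~\ref{sec_neutral}. Section~\ref{sec_periodic} contains the proofs of Theorem~\ref{thm_nonlin} and Corollary~\ref{cor}, and Section~\ref{sec_bounded} that of Theorem~\ref{thm_Linf}. In the appendix we check that our solutions satisfy the Euler equations.

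\section{Preliminaries}\label{sec_prelim}

\subsection{Two integrals}
Let $E_{km}(s)\coloneqq\ee^{\kappa s+i\Delta_{km}}$. On the real line, $E_{km}(s)=1$ only if $k=m$ and $s=0$. Recall that, for a meromorphic integrand with a pole of order at most two, the principal value or finite part is the mean of the integrals along paths passing above and below the pole.

\begin{lemma}\label{lem_int}
If $0<\re w<1$, then
\begin{equation}\label{integrals}
\frac1{\pi i}\pv\int_\R\frac{\ee^{ws}\,\d s}{1-E_{km}}=I_{mk}(w),\qquad\frac1{\pi i}\fp\int_\R\frac{\ee^{ws}E_{km}\,\d s}{(1-E_{km})^2}=-\frac w\kappa I_{mk}(w).
\end{equation}
For an Alexander spiral, $\sum_kI_{mk}(w)=(i\kappa)^{-1}\cot(\pi w/M\kappa)$.
\end{lemma}

\begin{proof}
The shift $s\mapsto s+2\pi i/\kappa$ multiplies the first integrand by $\ee^{2\pi iw/\kappa}$. If $k\neq m$, the only pole between $\R$ and $\R+2\pi i/\kappa$ is $s_1=i(2\pi-\Delta_{km})/\kappa$, with residue $-\ee^{ws_1}/\kappa$. The residue theorem gives the first formula. If $k=m$, the poles $0$ and $2\pi i/\kappa$ contribute half a residue each, which gives the cotangent. The second formula follows by integration by parts, as $E_{km}(1-E_{km})^{-2}=\kappa^{-1}\p_s(1-E_{km})^{-1}$. For an Alexander spiral, $\sum_k(1-E_{km})^{-1}=M(1-\ee^{M\kappa s})^{-1}$, and we use the same computation with $M\kappa$ in place of $\kappa$.
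\end{proof}

\subsection{The nonlinear equation}
We consider curves \eqref{rel} carrying the circulation $2g_m\chi(x)\ee^{2x}\d x$. In Section~\ref{sec_periodic} we take $\chi=1$, and in Section~\ref{sec_bounded} we take $\chi=(1+\ee^{-2x})^{-1}$. Set
\[
K(s,E)\coloneqq\frac1{1-E}+\mathbf 1_{s>0}\Big(\frac1E+\frac1{E^2}\Big),
\]
so that $K=E^{-2}(1-E)^{-1}$ for $s>0$.

We need right inverses $R_j$ of $\p_x+2-j\kappa$ for $j=1,2$. On exponentials they act by
\begin{equation}\label{R_exp}
R_j\ee^{zx}=\frac{\ee^{zx}}{z+2-j\kappa}.
\end{equation}
This defines them on constants, and on $2\pi/N$-periodic functions if $N\geq4b$. Consistently with \eqref{R_exp}, we put
\[
R_1h(x)=\int_{-\infty}^0\ee^{\kappa^*s}h(x+s)\,\d s,\qquad R_2h(x)=-\int_0^\infty\ee^{-2ibs}h(x+s)\,\d s
\]
whenever these integrals converge absolutely, and we extend by linearity. Define
\begin{equation}\label{def_N}
\begin{split}
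\NN_m(f)(x)\coloneqq\frac1{\pi i}\sum_kg_k\bigg[&\pv\int_\R\ee^{2s}\chi(x+s)K\big(s,E_{km}(s)\ee^{f_k(x+s)-f_m(x)}\big)\,\d s\\
&+\sum_{j=1}^2\ee^{-ij\Delta_{km}}\ee^{jf_m(x)}R_j(\chi\ee^{-jf_k})(x)\bigg].
\end{split}
\end{equation}
The equation of motion is
\begin{equation}\label{main_eq}
\p_\tau f_m^*=\ee^{-f_m-f_m^*}\NN_m(f)-\nu.
\end{equation}

\begin{lemma}\label{lem_euler}
Let $f$ be a $C^1$ solution of \eqref{main_eq}, smooth in $x$, with $\sup(|f|+|\p_xf|)$ sufficiently small. Suppose that $\p_x^2f$ and $R_2(\chi\ee^{-2f_k})$ are bounded, locally uniformly in $\tau$. Then \eqref{rel} is a vortex sheet solution.
\end{lemma}

The proof is given in the appendix. For an Alexander spiral with $M\geq3$ we have $\sum_k\ee^{-ij\Delta_{km}}=0$ for $j=1,2$. So if the $f_k$ coincide, all the correction terms cancel, and \eqref{main_eq} is the classical Birkhoff--Rott equation.

\subsection{Expansion and the linear part}
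Outside the set $\{k=m,\ |s|\leq1\}$ we have $|1-E_{km}(s)|\geq c\max(1,\ee^s)$. On that set we use the fact that $(1-\ee^u)^{-1}+u^{-1}$ is holomorphic near the segment $\kappa[-1,1]$. Hence the function
\[
h\mapsto K\big(s,E_{km}(s)\ee^h\big)+\frac{\delta_{mk}\mathbf 1_{|s|\leq1}}{\kappa s+h}
\]
is holomorphic in a fixed disc around $0$, where it is bounded by $C\min(1,\ee^{-3s})$. We expand it in powers of $h$, and we expand $(\kappa s+h)^{-1}$ in powers of $h/s$. This gives $\NN(f)=\sum_{n\geq0}\NN^{(n)}(f)$. Here $\NN^{(n)}_m$ is a linear combination, with coefficients of total modulus at most $C^{n+1}$, of the terms
\begin{equation}\label{terms}
\begin{split}
P&=\int_\R\ee^{2s}p(s)\chi(x+s)\big(f_k(x+s)-f_m(x)\big)^n\d s,\qquad\text{where }|p(s)|\leq\min(1,\ee^{-3s}),\\
S&=\pv\int_{-1}^1\frac{\ee^{2s}\chi(x+s)}{s}\Big(\int_0^1f_m'(x+rs)\,\d r\Big)^n\d s,\\
T&=f_m^l\,R_j(\chi f_k^{n-l}),\qquad 0\leq l\leq n.
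\end{split}
\end{equation}
Our bounds for these terms will hold equally when the $n$ factors involve different functions. Summing them therefore gives Lipschitz estimates as well as convergence of the series.

\begin{lemma}\label{lem_lin}
Let $\chi=1$. Then $\NN_m(0)=\nu$. If $f=q\,\ee^{zx}$, where $q\in\C^M$, $-1\leq\re z\leq0$ and $2+z\notin\kappa\Z$, then, with the convention \eqref{R_exp},
\[
\NN^{(1)}(f)-\nu f=-D(2+z)f.
\]
\end{lemma}

\begin{proof}
For $0<\re w<3$, $w\notin\kappa\Z$, we claim that
\begin{align*}
\pv\int_\R\ee^{ws}K(s,E_{km})\,\d s+\sum_{j=1}^2\frac{\ee^{-ij\Delta_{km}}}{w-j\kappa}&=\pi i\,I_{mk}(w),\\
\fp\int_\R\ee^{ws}(E\p_EK)(s,E_{km})\,\d s-\sum_{j=1}^2\frac{j\,\ee^{-ij\Delta_{km}}}{w-j\kappa}&=-\pi i\,\frac w\kappa I_{mk}(w).
\end{align*}
Indeed, for $\re w<1$ these identities reduce to \eqref{integrals}, since $\int_0^\infty\ee^{ws}E_{km}^{-j}\d s=-\ee^{-ij\Delta_{km}}/(w-j\kappa)$. They extend by analytic continuation. The first one, at $w=2$, gives $\NN_m(0)=\nu$ by \eqref{constraint}. The second one, at $w=2+z$ and $w=2$, gives
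\[
\NN^{(1)}_m(f)=-\frac{2+z}\kappa\sum_kg_kI_{mk}(2+z)f_k+\frac{2\nu}\kappa f_m.
\]
It remains to note that $(1-2/\kappa)\nu=c_0$.
\end{proof}

We denote by $\LL$ the linear part of \eqref{main_eq} for $\chi=1$. It is the real-linear operator given by
\[
(\LL f)^*=-\nu f^*+\NN^{(1)}(f)-\nu f=-\nu f^*-D(2+\p_x)f.
\]
To diagonalize its principal part, let $\sigma_m\coloneqq\sgn g_m$ and introduce real functions $u_m^\pm$ by
\begin{equation}\label{def_u}
f_m=\kappa\big((1-i\sigma_m)u_m^++(1+i\sigma_m)u_m^-\big),\qquad\text{so that}\qquad n_m=-\sigma_m(u_m^+-u_m^-).
\end{equation}
Let $z=-\beta+i\xi$. By \eqref{asym}, $-D(2+z)=i|\xi|\kappa^{-2}\diag(g_m)+O(1)$. Also
\[
ig_m\kappa^{-2}\cdot\kappa(1\mp i\sigma_m)=\pm\gamma_m\big(\kappa(1\mp i\sigma_m)\big)^*.
\]
Thus, in the variables $u=(u^+,u^-)$, the operator $\LL$ acts on multiples of $\ee^{zx}$ by a matrix
\begin{equation}\label{symbol}
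\Lambda(\xi)+B(\xi),\qquad\Lambda(\xi)\coloneqq|\xi|\diag\big((\gamma_m)_m,(-\gamma_m)_m\big),\qquad\|B(\xi)\|\leq C_1.
\end{equation}
The bound holds for all $\xi\in\R$ if $\beta=2/3$. If $\beta=0$, it holds for $\xi=0$ and for $|\xi|\geq4b$, which keeps us away from the pole of $D(2+z)$ at $z=2ib$.

\section{Proof of the ODE characterization}\label{sec_ode}

We put $\zeta_m=Z_mf_m$ in \eqref{lin} and multiply by $Z_m\ee^{-2x}$. Since $|Z_m|^2=t\ee^{2x}$, we get
\begin{equation}\label{lin_f}
\p_\tau f_m^*+\nu f_m^*=-\lim_{\ve\to0^+}\frac1{\pi i}\sum_kg_k\,\fp\int_\R\ee^{(2-\ve)s}\,\frac{f_m(x)-E_{km}(s)f_k(x+s)}{(1-E_{km}(s))^2}\,\d s.
\end{equation}
Adding the two formulas \eqref{integrals} and continuing analytically, we find
\[
\frac1{\pi i}\fp\int_\R\frac{\ee^{ws}\,\d s}{(1-E_{km})^2}=\Big(1-\frac w\kappa\Big)I_{mk}(w),\qquad0<\re w<2.
\]
Let $f=q\,\ee^{zx}$ with $z=-1\pm2i\alpha$. Then $2+z\neq\kappa$, as $\alpha\neq1/2a$. The last formula at $w=2-\ve$, and the second formula of \eqref{integrals} at $w=2+z-\ve$, show that the right-hand side of \eqref{lin_f} is $-D(2+z)f$.

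The perturbation \eqref{ansatz} corresponds to $f=t^{-1/2}\ee^{-x}(X\ee^{2i\alpha x}+Y\ee^{-2i\alpha x})$. Comparing the coefficients of the two exponentials, we see that \eqref{lin_f} is equivalent to
\[
\p_\tau Y^*-i\Omega Y^*=-D_+X,\qquad\p_\tau X^*-i\Omega X^*=-D_-Y,
\]
which is \eqref{ode}. The claim about Alexander spirals follows from the last assertion of Lemma~\ref{lem_int}. \qed

\section{Neutral frequencies}\label{sec_neutral}

In this section we prove Theorem~\ref{thm_lin}(iii). Let $G(w)\coloneqq w\cot w$ and $w_0\coloneqq\pi/M\kappa$. For an Alexander spiral, \eqref{constraint} reads
\[
\tfrac12-i\Omega=\frac{gM}{2\pi i}\,G(2w_0).
\]
Since $\im w_0^2<0$, the expansion $G(w)=1+2\sum_{n\geq1}w^2/(w^2-n^2\pi^2)$ shows that $\im G(2w_0)>0$. So for every $M\geq1$ and $a>0$ there is exactly one Alexander spiral, and it has $\Omega=\frac{gM}{2\pi}\re G(2w_0)$.

We parametrize the frequency by $r\coloneqq2\pi\alpha/(M|\kappa|^2)$, and set $u\coloneqq2i\alpha w_0=r(b+i)$. As $G$ is even,
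\[
c_0-c^\pm=\frac{gM}{i\pi\kappa}(F_1\pm F_2),
\]
where
\[
F_1\coloneqq\frac{G(u+w_0)+G(u-w_0)}2-\frac{\kappa^*}2G(2w_0),\qquad F_2\coloneqq\frac{G(u+w_0)-G(u-w_0)}2.
\]
On vectors with equal entries, the eigenvalues $\pm\lambda$ of \eqref{ode} satisfy $\lambda^2=(c_0-c^+)(c_0-c^-)^*-\Omega^2$. Thus $\lambda^2$ is a positive multiple of
\[
\Theta\coloneqq|F_1|^2-|F_2|^2-\tfrac14|\kappa|^2\big(\re G(2w_0)\big)^2+2i\im(F_2F_1^*).
\]
Let $r\in[1/2,3/4]$ and $b\to\infty$. The cotangent and its derivatives are bounded near $u$. Moreover $w_0=-i\pi/(Mb)+O(b^{-2})$ and $G(2w_0)=1+O(b^{-2})$. Taylor's formula gives, uniformly in $r$,
\[
F_1=b\big(r\cot u+\tfrac i2\big)+O(1),\qquad F_2=\frac{i\pi r}{M\sin^2u}+O(b^{-1}).
\]
With $d\coloneqq2|\sin u|^2=\cosh2r-\cos2br$, it follows that
\begin{align*}
\re\Theta&=\frac{b^2r}{d}\big(r\cosh2r-\sinh2r+r\cos2br\big)+O(b),\\
\im\Theta&=\frac{2\pi br}{Md^2}\big(2r\cosh2r-\sinh2r\big)\sin2br+O(1).
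\end{align*}
We have $r<\tanh2r<2r$ on $[1/2,3/4]$. Consider a subinterval on which $2br$ runs through $[\pi/2,3\pi/2]$ modulo $2\pi$. For large $b$, $\re\Theta$ is negative throughout it, and $\im\Theta$ has opposite signs at its endpoints. So it contains a point where $\lambda^2$ is a negative real number. At that point \eqref{cond} fails, and the eigenvalues are purely imaginary and distinct, so that the solutions are bounded. There are at least $b/4\pi-2$ disjoint subintervals of this kind. \qed

\section{Periodic perturbations}\label{sec_periodic}

Here $\chi=1$ and $N\geq\max(1,4b)$. All constants are independent of $N$. For $\xi\in N\Z$ let $\langle\xi\rangle\coloneqq\max(N,|\xi|)$ and $\varrho(\xi)\coloneqq\gamma\langle\xi\rangle/2$. For functions $h=\sum_{\xi\in N\Z}\hat h(\tau,\xi)\ee^{i\xi x}$, with coefficients continuous in $\tau\leq0$, we use the complete norms
\[
\|h\|_{(j)}\coloneqq\sum_{\xi\in N\Z}\langle\xi\rangle^j\sup_{\tau\leq0}\ee^{\varrho(\xi)|\tau|}|\hat h(\tau,\xi)|,\qquad j=0,1.
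\]
They are invariant under conjugation and under translations in $x$. Since $\varrho$ is subadditive, $\|h_1h_2\|_{(0)}\leq\|h_1\|_{(0)}\|h_2\|_{(0)}$. Also $\|h\|_{(0)}\leq N^{-1}\|h\|_{(1)}$.

\subsection{The nonlinear estimate}
We claim that
\begin{equation}\label{multi}
\|\NN^{(n)}(f)\|_{(0)}\leq C^n\|f\|_{(1)}^n,\qquad n\geq1.
\end{equation}
For the terms $P$ in \eqref{terms} this follows from the product estimate and the integrability of $\ee^{2s}p(s)$. For the terms $T$ we use in addition that the multipliers \eqref{R_exp} are bounded on $iN\Z$. If the $n$ factors in $S$ are $\ee^{i\xi_1x},\dots,\ee^{i\xi_nx}$, then $S$ equals
\[
\ee^{i(\xi_1+\dots+\xi_n)x}\prod_{l=1}^n(i\xi_l)\int_{[0,1]^n}\Big(\pv\int_{-1}^1\ee^{2s}\ee^{is\sum_lr_l\xi_l}\frac{\d s}s\Big)\d r.
\]
The inner integral and its symmetric truncations are bounded by an absolute constant, because $|\ee^{2s}-1|\leq C|s|$ and the sine integral is bounded. Summing over the frequencies gives \eqref{multi}.

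By Lemma~\ref{lem_lin}, \eqref{symbol} and \eqref{multi}, equation \eqref{main_eq} takes the form
\begin{equation}\label{system}
\p_\tau u_m^\pm\mp\gamma_m|\p_x|u_m^\pm=H_m^\pm(u).
\end{equation}
Here $H$ consists of the multiplier $B$ and of terms of degree at least two. Thus $H(0)=0$ and, on a small ball,
\begin{equation}\label{lip}
\|H(u)-H(\tilde u)\|_{(0)}\leq C\big(N^{-1}+\|u\|_{(1)}+\|\tilde u\|_{(1)}\big)\|u-\tilde u\|_{(1)}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm_nonlin}}
We integrate the stable modes and the zero modes from $\tau=-\infty$, and the unstable modes from $\tau=0$. Given $h=(h^+,h^-)$, define $u=\GG h$ by
\begin{align*}
\hat u_m^-(\tau,\xi)&=\int_{-\infty}^\tau\ee^{-\gamma_m|\xi|(\tau-s)}\hat h_m^-(s,\xi)\,\d s,\qquad\qquad\hat u_m^+(\tau,0)=\int_{-\infty}^\tau\hat h_m^+(s,0)\,\d s,\\
\hat u_m^+(\tau,\xi)&=\ee^{\gamma_m|\xi|\tau}\hat u_m^-(0,\xi)-\int_\tau^0\ee^{-\gamma_m|\xi|(s-\tau)}\hat h_m^+(s,\xi)\,\d s\qquad(\xi\neq0).
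\end{align*}
Then $u$ solves \eqref{system} with right-hand side $h$, it is real if $h$ is, and $u_m^+-u_m^-$ is constant at $\tau=0$. For $\xi\neq0$ we have $\gamma_m|\xi|\geq2\varrho(\xi)$. Both $\int_{-\infty}^\tau\ee^{\varrho s}\d s$ and $\int_\tau^0\ee^{-2\varrho(s-\tau)}\ee^{\varrho s}\d s$ are at most $\ee^{\varrho\tau}/\varrho$. Hence
\[
\|\GG h\|_{(1)}\leq C\|h\|_{(0)}.
\]
Let $u^0$ be the solution of the homogeneous system given by
\[
u_m^{0,+}=-\sigma_m\sum_{\xi\neq0}\ee^{\gamma_m|\xi|\tau}\hat\varphi_m(\xi)\ee^{i\xi x},\qquad u_m^{0,-}=0.
\]
Then $\|u^0\|_{(1)}\leq C_2\ve_0$ for some constant $C_2$. By \eqref{lip}, if $\ve_0$ and $1/N$ are small, the map $u\mapsto u^0+\GG H(u)$ is a contraction of the ball $\|u\|_{(1)}\leq2C_2\ve_0$. Its fixed point gives a solution $f$ of \eqref{main_eq}. The Fourier series of $\p_xf$ and $\p_\tau f$ converge uniformly for $\tau\leq0$, so $f$ is $C^1$ up to $t=1$.

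Claim (ii) follows from \eqref{def_u}. Claim (i) follows from the inequality $\varrho(\xi)\geq\gamma|\xi|/4+\gamma N/4$. Lemma~\ref{lem_euler} now shows that \eqref{rel} is a vortex sheet solution for $t<1$. For an Alexander spiral and equal $\varphi_m$, the fixed point has equal components by uniqueness. \qed

\subsection{Proof of Corollary~\ref{cor}}
We apply Theorem~\ref{thm_nonlin} with
\[
\varphi_m(x)=\frac\ve N\Big|\sin\frac{Nx}2\Big|^{3/2}.
\]
The Fourier coefficients of $|\sin(y/2)|^{3/2}$ are $O(|n|^{-5/2})$, so this is allowed for a fixed small $\ve>0$ and all $N\geq N_0$. Equation \eqref{main_eq} is autonomous. Hence $f(\tau-\ln t_1,x)$ is a solution on $[1,t_1)$, and at $t=1$ it is bounded by $Ct_1^{-\gamma N/4}$ in the strip $|\im x|<\frac\gamma4\ln t_1$. For (i) we take $N=N_0$ and $t_1$ large. The final oscillation of $n_m$ is $\ve/N_0$.

For (ii) we fix $t_1$ and take $N$ large. The angle between the branch and the radial direction is
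\[
\arg(\p_x\widetilde Z_m/\widetilde Z_m)=\arg\kappa+\arg(1+\p_xf_m/\kappa).
\]
Since $\p_xf$ is small, the last term is comparable to $\p_xn_m$, which equals $\varphi_m'$ at time $t_1$. So the oscillation of the angle is at least $c\ve$. Near $x=0$ we have $|\varphi_m'(x)|\asymp|x|^{1/2}$, and so the direction of the tangent at time $t_1$ is not Lipschitz there. If the curvature on $|x|\leq1$ stayed bounded along a sequence $t\to t_1$, then this direction would be a uniform limit of uniformly Lipschitz functions. This contradiction completes the proof. \qed

\section{Bounded perturbations}\label{sec_bounded}

In this section we prove Theorem~\ref{thm_Linf}. We take $\chi=(1+\ee^{-2x})^{-1}$, which suppresses the effect of the pole at $z=2ib$, and we fix $\beta\coloneqq2/3$. We will solve \eqref{main_eq} in a class of functions decaying like $\ee^{-\beta x}$. As $2\beta>1$, the nonlinear terms then move the sheet only by a bounded amount. As $\beta<1$, a wave placed far from the centre can cause a large displacement and still be small in this class.

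\subsection{Weighted estimates}
We work with functions holomorphic in the strip $|\im x|<\rho$, where $1/2\leq\rho\leq1$, and $f^*$ now stands for $x\mapsto f(x^*)^*$. Let
\[
W_1\coloneqq\min(1,\ee^{-\beta\re x}),\qquad W_2\coloneqq\ee^{-\beta\re x},\qquad W_3\coloneqq W_1W_2.
\]
We write $h=O(W)$ if $|h|/W$ is bounded in the strip. All such bounds below are uniform in $\rho$. Note that $W_1^2\leq W_3$, that $\chi=O(\min(1,\ee^{2\re x}))$, and that $\chi-1=O(W_1^2)$. We make three observations about the terms \eqref{terms}.

(A) If $W$ is one of $W_1,W_1^2,W_2,W_2^2,W_3$, then $W(x+s)\leq\max(1,\ee^{-2\beta s})W(x)$ for $s\in\R$. Hence the operator $h\mapsto\int\ee^{2s}p(s)h(\cdot+s)\,\d s$ preserves $O(W)$. After expanding the $n$-th power, this controls the terms $P$.

The term $S$ has the form $\pv\int_{-1}^1Q(s)\,\d s/s$ with $Q$ holomorphic. If $\im x\geq0$, it equals the integral along the broken line joining $-1$, $-i/4$ and $1$, minus $\pi iQ(0)$. If $\im x<0$, we use the reflected path. In both cases $x+s$ stays in the strip. Therefore $|S(x)|\leq C\sup|\chi|\,(\sup|f_m'|)^n$, with the suprema taken over the points of the strip within distance $1$ of $x$. The same holds with $\chi-1$ or $1$ in place of $\chi$.

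(B) Since $\beta<1$, $R_1$ preserves $O(1)$, $O(W_1)$ and $O(W_2)$. The operator $R_2$ preserves $O(W_2)$, $O(W_2^2)$ and $O(W_3)$. Since $\chi$ is integrable at $-\infty$, the map $h\mapsto R_2(\chi h)$ preserves $O(W_1)$ and $O(W_1^2)$. Finally, $R_2(\chi-1)=O(W_1^2)$, where for $\re x<0$ we also use that $\ee^{-2ibs}$ has a bounded primitive.

(C) If $h=O(W_3)$, then
\[
R_1h=c\,\chi\ee^{-\kappa^*x}+O(W_3),\qquad c=\int_\R\ee^{\kappa^*y}h(y)\,\d y.
\]
For $\re x\leq0$ this follows from (B). For $\re x\geq0$ we use $R_1h=c\,\ee^{-\kappa^*x}-\int_0^\infty\ee^{\kappa^*s}h(x+s)\,\d s$ and $2\beta>1$.

We now introduce three scales of Banach spaces of $\C^M$-valued holomorphic functions in the strip:
\begin{itemize}
\item $\mathcal B_\rho$ has the norm $\|f\|_\rho\coloneqq\sup(|f|+|f'|)/W_1$;
\item $\mathcal U_\rho$ has the norm $\sup|f|/W_2$;
\item $\mathcal V_\rho$ consists of the functions $f=c\,\mathbf e+h$, where $c\in\C$, $\mathbf e_m\coloneqq\chi\ee^{-\kappa x-i\theta_m}$ and $h=O(W_3)$, with the norm $|c|+\sup|h|/W_3$.
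\end{itemize}
Both $\mathcal B_\rho$ and $\mathcal V_\rho$ embed in $\mathcal U_\rho$. For large $x$, the function $\mathbf e$ describes a translation of the sheet. We write \eqref{main_eq} as $\p_\tau f=\FF(f)$.

\begin{lemma}\label{lem_scale}
There are $r_0,C>0$ such that the following statements hold for $1/2\leq\rho'<\rho\leq1$.
\begin{enumerate}
\item[(i)] If $\|f\|_\rho,\|\tilde f\|_\rho\leq r_0$, then
\[
\|\FF(0)\|_{\rho'}\leq\frac C{\rho-\rho'},\qquad\|\FF(f)-\FF(\tilde f)\|_{\rho'}\leq\frac C{\rho-\rho'}\|f-\tilde f\|_\rho.
\]
\item[(ii)] $\FF-\LL$ maps the ball $\|f\|_\rho\leq r_0$ continuously into the ball of radius $C$ in $\mathcal V_\rho$.
\item[(iii)] $\LL$ maps $\mathcal U_\rho$ to $\mathcal U_{\rho'}$ and $\mathcal V_\rho$ to $\mathcal V_{\rho'}$, with norm at most $C/(\rho-\rho')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem_lin}, $\NN^{(0)}-\nu$ consists of the terms \eqref{terms} with $n=0$ and with $\chi-1$ in place of $\chi$. By (A) and (B) it is $O(W_1)$, and $|\NN^{(n)}(f)|\leq C^n\|f\|_\rho^nW_1$ for $n\geq1$. Summing, we obtain $\FF(0)=O(W_1)$ and $|\FF(f)-\FF(\tilde f)|\leq C\|f-\tilde f\|_\rho W_1$. Cauchy's estimate bounds the derivatives.

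(ii) Every term in the expansion of $(\FF(f)-\LL f)^*$ either has $\chi-1$ in place of $\chi$ or has degree at least two in $f$. By (A) and (B), each of these terms is $O(W_3)$, except for those in which $R_1$ is not multiplied by $f_m$ or $f_m^*$. By \eqref{def_N}, the latter add up to $\ee^{i\theta_m}R_1h$, where $h=O(W_3)$ does not depend on $m$. By (C), the conjugate of this function lies in $\mathcal V_\rho$. The terms of degree $n$ have norm at most $C^{n+1}r_0^n$, so the series converges uniformly on the ball if $r_0$ is small.

(iii) In this part $\NN^{(1)}$ is taken with $\chi=1$. The bound on $\mathcal U_\rho$, and the bound on functions that are $O(W_3)$, follow from (A)--(C) and Cauchy's estimate. It remains to show that $\big((\NN^{(1)}-\nu)\mathbf e\big)^*\in\mathcal V_1$. For $\re x\leq0$ the required estimate holds because $\mathbf e,\mathbf e'=O(W_2)$.

For $\re x\geq0$ we compare $\mathbf e$ with $\mathbf e^0_m\coloneqq\ee^{-\kappa x-i\theta_m}$. The difference $\mathbf e-\mathbf e^0$ and its derivative are $O(W_2^2)$ in the whole strip. So replacing $\mathbf e$ by $\mathbf e^0$ changes each term, apart from $R_1\mathbf e_k$, by $O(W_2^2)$. Solving the ODE $(\p_x+\kappa^*)R_1\mathbf e_k=\mathbf e_k$, we find constants $d_k$ such that
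\[
R_1\mathbf e_k=\frac{\mathbf e_k^0}{\kappa^*-\kappa}+d_k\ee^{-\kappa^*x}+O(W_2^2).
\]
The first term on the right is $R_1\mathbf e_k^0$ in the sense of \eqref{R_exp}. Thus Lemma~\ref{lem_lin}, with $z=-\kappa$, gives
\[
\big((\NN^{(1)}-\nu)\mathbf e\big)_m=-\big(D(\kappa^*)\mathbf e^0\big)_m+c\,\ee^{-\kappa^*x+i\theta_m}+O(W_2^2)
\]
for some $c\in\C$. Finally, \eqref{def_I} shows that $I_{mk}(\kappa^*)=I_{mk}(2-\kappa)=\ee^{i\Delta_{km}}I_{mk}(2)$. Together with \eqref{constraint} this gives $D(\kappa^*)\mathbf e^0=0$, which completes the proof.
\end{proof}

\subsection{Comparison with the linear flow}
We use Nishida's theorem \cite{nishida} in the following form. Let $(\mathcal B_\rho)_{1/2<\rho\leq1}$ be a decreasing scale of Banach spaces with $\|\cdot\|_{\rho'}\leq\|\cdot\|_\rho$ for $\rho'<\rho$. Suppose that $\|F(0)\|_\rho\leq C/(1-\rho)$, and that $\|F(y)-F(\tilde y)\|_{\rho'}\leq C\|y-\tilde y\|_\rho/(\rho-\rho')$ whenever $\|y\|_\rho,\|\tilde y\|_\rho<R$. Then there is $c=c(C,R)>0$ such that the problem $\p_\tau y=F(y)$, $y(0)=0$, has a unique solution which, for each $\rho$, is $C^1$ in $\mathcal B_\rho$ and satisfies $\|y\|_\rho<R$ for $|\tau|<c(1-\rho)$.

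We apply this to $y=f-f(0)$, using Lemma~\ref{lem_scale}(i). We obtain $T_0>0$ such that every datum with $\|f(0)\|_1\leq r_0/2$ gives a solution $f\in C^1([0,T_0];\mathcal B_{3/4})$ of \eqref{main_eq} with $\|f\|_{3/4}\leq r_0$. We take $r_0$ so small that Lemma~\ref{lem_euler} applies.

Dividing $[5/8,3/4]$ into $n$ equal steps, we see from Lemma~\ref{lem_scale}(iii) that $\LL^n$ has norm at most $(8Cn)^n$ from index $3/4$ to index $5/8$, in both scales $\mathcal U$ and $\mathcal V$. Hence, after decreasing $T_0$, the series $\ee^{\tau\LL}=\sum_n\tau^n\LL^n/n!$ converges for $\tau\leq T_0$ in both operator norms. Iterating the integral form of $\p_\tau f=\LL f+(\FF-\LL)(f)$ in the scale $\mathcal U$, we obtain
\[
f(\tau)=\ee^{\tau\LL}f(0)+\int_0^\tau\ee^{(\tau-s)\LL}(\FF-\LL)(f(s))\,\d s.
\]
By Lemma~\ref{lem_scale}(ii), the integral is bounded in $\mathcal V_{5/8}$. Therefore
\begin{equation}\label{compare}
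\ee^x\big|f(\tau,x)-\ee^{\tau\LL}f(0)(x)\big|\leq C\qquad\text{for }x\geq0,\ 0\leq\tau\leq T_0,
\end{equation}
where $C$ does not depend on the datum. If in addition $f(0)\in\mathcal V_1$, then $f$ is continuous in $\mathcal V_{5/8}$ and $C^1$ in $\mathcal V_{1/2}$. In that case $Z_m(\ee^{f_m}-1)$ is bounded. As $x\to+\infty$, it tends to a limit $z_\infty(t)$, which is independent of $m$ and $C^1$ in $t$.

\subsection{Proof of Theorem~\ref{thm_Linf}}
We may assume that $\ee^{C_1T_0}\leq5/4$, where $C_1$ is the constant in \eqref{symbol} for the $\ell^\infty$ operator norm. Let $T\coloneqq\ln t_1$ and $\psi(x)\coloneqq\ee^{-x^2}\cos Nx$. In the variables \eqref{def_u}, we take the datum
\[
u_m^+(0,x)=\ee^{-L}\ee^{-\beta(x-L)}\psi(x-L),\qquad u_m^-(0,x)=0,
\]
where $L>0$. Then $f(0)\in\mathcal V_1$ and $\|f(0)\|_1\leq C(N)\ee^{-(1-\beta)L}$. Given $N$, we choose $L$ so large that $\|f(0)\|_1\leq r_0/2$. For real $x$ we have
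\begin{equation}\label{initial}
|Z_m(\ee^{f_m}-1)|\leq C\ee^{(1-\beta)(x-L)-(x-L)^2}\leq C\qquad\text{at }t=1.
\end{equation}
Here and below, $C$ is independent of $N$ and $L$.

Write $\psi=\int\hat\psi(\xi)\ee^{i\xi x}\d\xi$. The function $\hat\psi$ is the mean of two Gaussian probability densities centred at $\pm N$. Let $\mathbf a$ be the vector whose $+$ entries are $1$ and whose $-$ entries are $0$. By \eqref{symbol}, the value of $\ee^{T\LL}f(0)$ at $x=L$, in the variables $u$, is
\[
\ee^{-L}\int_\R\ee^{T(\Lambda(\xi)+B(\xi))}\mathbf a\,\hat\psi(\xi)\,\d\xi.
\]
Duhamel's formula gives
\[
\big\|\ee^{T(\Lambda+B)}-\ee^{T\Lambda}\big\|\leq(\ee^{C_1T}-1)\ee^{\overline\gamma T|\xi|}\leq\tfrac14\ee^{\overline\gamma T|\xi|}.
\]
Fix $m$ with $\gamma_m=\overline\gamma$. By Jensen's inequality, the linear solution satisfies
\[
\ee^L(u_m^+-u_m^-)(T,L)\geq\frac12\int_\R\ee^{\overline\gamma T|\xi|}\hat\psi(\xi)\,\d\xi\geq\frac12\ee^{\overline\gamma TN}.
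\]
By \eqref{compare}, the nonlinear solution has $\ee^L|n_m(T,L)|\geq\frac12\ee^{\overline\gamma TN}-C$. Since $f$ is small and $|f_m|\geq|n_m|$, we conclude that
\begin{equation}\label{final}
\sup_x|Z_m(\ee^{f_m}-1)|\geq\tfrac14\ee^{\overline\gamma TN}-C\qquad\text{at }t=t_1.
\end{equation}

It remains to normalize the solution, which we do in three steps.

First, we replace $\widetilde Z$ by $\widetilde Z-z_\infty(t)$ and $v$ by $v(\cdot+z_\infty)-z_\infty'$. This is again a vortex sheet solution, since compactly supported divergence-free test fields have mean zero. We have $z_\infty(1)=0$, so \eqref{initial} is unaffected. The new difference $Z_m(\ee^{f_m}-1)-z_\infty$ tends to $0$ as $x\to+\infty$ and to $-z_\infty$ as $x\to-\infty$. Hence its supremum is at least half of that in \eqref{final}.

Second, we compare points with equal circulation. The point of the perturbed sheet with label $x$ has circulation $g_m\ee^{2y}$, where $\ee^{2y}=\ee^{2x}-\ln(1+\ee^{2x})$. Moreover,
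\[
|Z_m(t,x)-Z_m(t,y)|\leq|\kappa|t^{1/2}(\ee^x-\ee^y)\leq|\kappa|t^{1/2}\ee^{-x}\ln(1+\ee^{2x}),
\]
which is bounded and tends to $0$ as $x\to+\infty$. Thus $\zeta$ is bounded, vanishes at infinity, and satisfies
\[
\|\zeta(1)\|_{L^\infty}\leq C,\qquad\|\zeta(t_1)\|_{L^\infty}\geq\tfrac18\ee^{\overline\gamma TN}-C.
\]

Third, for $\lambda>0$ the transformation $\widetilde Z(t,\Gamma)\mapsto\lambda^\kappa\widetilde Z(t,\Gamma/\lambda^2)$ maps vortex sheet solutions to vortex sheet solutions. It fixes the spiral and multiplies $\|\zeta\|_{L^\infty}$ by $\lambda$. We take $\lambda=\eta/C$ and then $N$ large. \qed

For an Alexander spiral the components of $f$ coincide, by uniqueness. If $M\geq3$, the terms containing $R_1$ and $R_2$ then cancel. In that case the proof also works with $\chi=1$, and the circulation density need not be modified.

\section{Appendix}

Here we prove Lemma~\ref{lem_euler}. The bounds on $1-E_{km}$ from Section~\ref{sec_prelim}, together with the smallness of $f$ and $\p_xf$, give
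\[
\Big|1-\frac{\widetilde Z_k(x+s)}{\widetilde Z_m(x)}\Big|\geq
\begin{cases}
c|s|&\text{if }k=m\text{ and }|s|\leq1,\\
c\max(1,\ee^s)&\text{otherwise.}
\end{cases}
\]
So the branches are simple and disjoint. For $z\neq0$ off the sheet and any $x\in\R$, define
\begin{equation}\label{velocity}
\begin{split}
v(z)^*\coloneqq\frac1{\pi i}\sum_kg_k\bigg[&\int_\R\Big(\frac1{z-\widetilde Z_k(y)}+\mathbf 1_{y>x}\Big(\frac1{\widetilde Z_k(y)}+\frac z{\widetilde Z_k(y)^2}\Big)\Big)\chi(y)\ee^{2y}\,\d y\\
&+\sum_{j=1}^2z^{j-1}\ee^{2x}Z_k(x)^{-j}R_j(\chi\ee^{-jf_k})(x)\bigg].
\end{split}
\end{equation}
For $y>x$ the kernel equals $z^2\widetilde Z_k^{-2}(z-\widetilde Z_k)^{-1}$, so the integral converges. The right-hand side does not depend on $x$, because $R_j$ is a right inverse of $\p_x+2-j\kappa$.

Choose $x$ with $t^{1/2}\ee^x=|z|$. The part of the integral with $|y-x|\geq2$ and all the correction terms are $O(|z|)$. After rescaling by $|z|$, what remains is a Cauchy integral of a bounded $C^1$ density over arcs with uniform $C^2$ and chord-arc bounds, evaluated away from their endpoints. It is therefore $O(|z|)$ as well. Thus $|v|\leq C|z|$, locally uniformly in $t$.

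Let $\omega$ be the measure carried by the sheet. Away from the origin, $v^*$ is locally the Cauchy transform of $\omega$ plus a holomorphic function. Hence $\p_{\bar z}v^*=\omega/2i$, that is, $\operatorname{div}v=0$ and $\operatorname{curl}v=\omega$. By the Plemelj formula, the mean $U$ of the one-sided limits of $v$ is given by \eqref{velocity} with a principal value. Comparing with \eqref{def_N}, we find $\ee^{-2x}\widetilde Z_mU(\widetilde Z_m)^*=\NN_m(f)$. On the other hand,
\[
\ee^{-2x}\widetilde Z_m\p_t\widetilde Z_m^*=\ee^{f_m+f_m^*}(\p_\tau f_m^*+\nu).
\]
So \eqref{main_eq} says that $\p_t\widetilde Z_m=U$, and consequently $\p_t\omega+\operatorname{div}(U\omega)=0$.

The jump of $(v^*)^2$ across the sheet is $2U^*$ times the jump of $v^*$. Hence $\p_{\bar z}(v^*)^2=-iU^*\omega$, and
\[
\operatorname{curl}\operatorname{div}(v\otimes v)=-2\im\p_{\bar z}^2(v^*)^2=2\re\p_{\bar z}(U^*\omega)=\operatorname{div}(U\omega).
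\]
We conclude that $\operatorname{curl}\big(\p_tv+\operatorname{div}(v\otimes v)\big)=0$ away from the origin. Since $|v|\leq C|z|$, cutting off a test function in a disc of radius $r$ produces an error $O(r^2)$. So this identity, and those for $\operatorname{div}v$ and $\operatorname{curl}v$, hold on all of $\R^2$. Every compactly supported divergence-free test field is $\nabla^\perp$ of a test function, and therefore $v$ is a weak solution of the Euler equations. \qed

\begin{thebibliography}{99}

\bibitem{alexander} R. C. Alexander, \emph{Family of similarity flows with vortex sheets}, Phys. Fluids 14 (1971), 231--239.

\bibitem{birkhoff} G. Birkhoff, \emph{Helmholtz and Taylor instability}, Proc. Sympos. Appl. Math. 13 (1962), 55--76.

\bibitem{CO} R. E. Caflisch and O. F. Orellana, \emph{Singular solutions and ill-posedness for the evolution of vortex sheets}, SIAM J. Math. Anal. 20 (1989), 293--307.

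\bibitem{cho} M. Cho, \emph{Long-time behavior of logarithmic spiral vortex sheets with two branches}, arXiv:2312.02072.

\bibitem{cko} T. Cie\'slak, P. Kokocki and W. S. O\.za\'nski, \emph{Well-posedness of logarithmic spiral vortex sheets}, arXiv:2110.07543.

\bibitem{cko1} T. Cie\'slak, P. Kokocki and W. S. O\.za\'nski, \emph{Existence of nonsymmetric logarithmic spiral vortex sheet solutions to the 2D Euler equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 26 (2025), 301--340.

\bibitem{cko2} T. Cie\'slak, P. Kokocki and W. S. O\.za\'nski, \emph{Linear instability of symmetric logarithmic spiral vortex sheets}, arXiv:2305.08764.

\bibitem{DR} J. Duchon and R. Robert, \emph{Global vortex sheet solutions of Euler equations in the plane}, J. Differential Equations 73 (1988), 215--224.

\bibitem{ebin} D. G. Ebin, \emph{Ill-posedness of the Rayleigh--Taylor and Helmholtz problems for incompressible fluids}, Comm. Partial Differential Equations 13 (1988), 1265--1295.

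\bibitem{EG} V. Elling and M. V. Gnann, \emph{Variety of unsymmetric multibranched logarithmic vortex spirals}, European J. Appl. Math. 30 (2019), 23--38.

\bibitem{js} I.-J. Jeong and A. R. Said, \emph{Logarithmic spirals in 2d perfect fluids}, J. \'Ec. polytech. Math. 11 (2024), 655--682.

\bibitem{lebeau} G. Lebeau, \emph{R\'egularit\'e du probl\`eme de Kelvin--Helmholtz pour l'\'equation d'Euler 2d}, ESAIM Control Optim. Calc. Var. 8 (2002), 801--825.

\bibitem{nishida} T. Nishida, \emph{A note on a theorem of Nirenberg}, J. Differential Geom. 12 (1977), 629--633.

\bibitem{prandtl} L. Prandtl, \emph{\"Uber die Entstehung von Wirbeln in der idealen Fl\"ussigkeit}, in: Vortr\"age aus dem Gebiete der Hydro- und Aerodynamik (Innsbruck 1922), Springer, 1924.

\bibitem{rott} N. Rott, \emph{Diffraction of a weak shock with vortex generation}, J. Fluid Mech. 1 (1956), 111--128.

\bibitem{SSBF} C. Sulem, P. L. Sulem, C. Bardos and U. Frisch, \emph{Finite time analyticity for the two and three dimensional Kelvin--Helmholtz instability}, Comm. Math. Phys. 80 (1981), 485--516.

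\bibitem{wu} S. Wu, \emph{Mathematical analysis of vortex sheets}, Comm. Pure Appl. Math. 59 (2006), 1065--1206.

\end{thebibliography}

\end{document}
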